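\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\varphi}

\title{Chiral matter wavefunctions beyond weak warping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve for the massless open strings between intersecting magnetized
D7-branes without assuming that the warping is weak. For any smooth matter
curve and any warp factor $e^{-4\alpha}$ bounded away from zero, we give an
expansion in the unwarped spectrum, organized in powers of $\tanh 2\alpha$,
that converges whenever the warped mode is normalizable. For narrow
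intersections we obtain the K\"ahler metric in closed form through
next-to-leading order. For an intersection inside an $AdS_5\times S^5$ throat
we find exact wavefunctions in terms of Bessel functions. We then prove that
in a compact model each such throat adds to the K\"ahler metric a rank-one
term, logarithmic in the redshift, and we compute its coefficient exactly.
\end{abstract}

\section{Introduction}

Type IIB flux compactifications are warped, and much of their appeal comes
from regions where the warping is exponentially large~\cite{RS,GKP}. Their
chiral matter is often supplied by strings stretched between magnetized
D7-branes that meet along a complex curve $\Sigma$. The superpotential of these
strings does not feel the warp factor, but their K\"ahler metric does, and
through it so do the physical Yukawa couplings. Computing this metric requires
the internal wavefunctions in the warped background.

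For strings with both ends on one D7-brane, the wavefunctions were found
in~\cite{MMS1}. Marchesano, McGuirk and Shiu derived the equations at an
intersection in~\cite{MMS}. In a flat local model with
$e^{-4\alpha}=1+\epsilon\beta$, they solved them as a formal power series in
$\epsilon$. They also solved exactly a few cases in which the warp factor
depends only on the distance to $\Sigma$. The series can diverge for every
$\epsilon\neq0$, as we will see, and it does not reach a throat. McAllister,
McGuirk and Stout~\cite{MMcS} later studied the same equations in
$AdS_5\times S^5$. They reduced them to an ordinary differential equation, for
which they report finding no analytic solution at non-zero angle, and computed
a meson spectrum numerically.

In this work we remove the restriction to weak warping. Zero modes are labeled
by holomorphic sections $s$ on $\Sigma$, and we write $K(s)$ for their warped
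squared norm. There are three results.
\begin{enumerate}
\item On any compact K\"ahler surface, and in the local model of~\cite{MMS},
the zero mode and $K(s)$ are given by an explicit series in $\tanh2\alpha$.
The series converges if and only if the mode is normalizable. The warp factor
may be arbitrarily large, and even singular.
\item In the local model, with Higgs slope $q$, flux $M$ and a smooth warp
factor of any size,
\[
K(s)=\frac{\pi}{q^2}\int_\Sigma|s|^2\Bigl(q\,e^{-2\alpha}+\frac M2
+|\partial_1\alpha|^2-\partial_2\db_2\alpha\Bigr)+O(q^{-3}).
\]
\item On a compact surface, an $AdS_5\times S^5$ throat of radius $L$ at
$p\in\Sigma$, cut off at coordinate distance $d$ from $p$, gives
\[
K(s)=\frac{2\pi^2}{q^2}\,\frac{\xi I_1(2\xi)}{I_0(2\xi)}\,|s(p)|^2\log\frac1d+O(1),
\qquad \xi=qL^2 .
\]
This holds for every $\xi$, every smooth flux and every way of closing off the
throat that keeps $e^{-4\alpha}=O(d^{-4})$.
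\end{enumerate}

Section~\ref{sec:setup} sets up the equations on a general surface. The
convergent expansion is constructed in section~\ref{sec:series}.
Sections~\ref{sec:narrow} and~\ref{sec:throat} treat narrow intersections and
throats. Section~\ref{sec:eft} draws consequences for the 4d theory and
section~\ref{sec:concl} concludes. Three appendices hold the longer
calculations.

Several ingredients come from earlier work. The description of zero modes by
sections on $\Sigma$, modulo complexified gauge transformations, is
standard~\cite{DW,BHV,CCHV}, and so is the Hodge theory of
section~\ref{sec:setup}. The unwarped K\"ahler metric was evaluated in the
Gaussian approximation in~\cite{HKTW}. It was written in~\cite{KTW} as an exact
integral over $\Sigma$, which still involves the unknown wavefunction. The
leading term of our second result is an instance of the localization of $L^2$
metrics studied by Bismut and Lebeau~\cite{BL}; our contribution there is the
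correction to it. The idea behind our first result, expanding in a Cayley
transform of the coefficient function, is due to Eyre and Milton~\cite{EM} in
the theory of composite materials. Spectral representations~\cite{GP} and
convergence at extreme contrast~\cite{MSM} have also been studied in that
setting.

\section{\label{sec:setup}Intersecting D7s at arbitrary warping}

\subsection{Equations of motion}

We keep the approximations of~\cite{MMS}: leading order in $\alpha'$, small
intersection angles and no three-form flux. We also take the axio-dilaton to be
constant. All our statements concern the resulting linear equations.

The branes are described by a gauge theory on a compact connected K\"ahler
surface $S$, Higgsed by a diagonal vev. The difference of the two Higgs vevs is
a holomorphic section $\vp$ of the normal bundle $\cN$. We assume that it
vanishes transversally along a smooth curve $\Sigma$. The difference of the two
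fluxes is the curvature of a Hermitian holomorphic line bundle $\cL$, and we
set $\cE=\cL\otimes\cN$. Since the background is Abelian, its BPS conditions do
not involve the warp factor
\begin{equation}
h=e^{-4\alpha}\big|_S .
\end{equation}

A bifundamental fluctuation is a pair $X=(a,\chi)$, where $a$ is an
$\cL$-valued $(0,1)$-form and $\chi$ is a section of $\cE$. The opposite
chirality is obtained by replacing $\cL$ with $\cL^{-1}$. In covariant form,
the $F$- and $D$-term equations of~\cite{MMS} are
\begin{align}
&\db a=0,\qquad \db\chi=\vp\,a, \label{F}\\
&\db^\dagger a+h\,\vp^\dagger\chi=0. \label{D}
\end{align}
Up to a factor common to all families, the 4d kinetic term is
\begin{equation}\label{norm}
\|X\|_h^2=\int_S\bigl(|a|^2+h|\chi|^2\bigr).
\end{equation}
Adjoints, pointwise norms and the measure are always the unwarped ones. Norms
and inner products without a subscript have $h=1$. In orthonormal coordinates
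$\ud s^2=\sum_m|\ud z_m|^2$ and $|a|^2=\sum_m|a_m|^2$.

We also allow the \emph{local model} of~\cite{MMS}. There
$S=\mathbb T^2\times\mathbb C$ is flat, $\cN$ is trivial and $\vp=qz_2$. The
bundle $\cL$ has a holomorphic frame of squared norm $e^{-M(|z_1|^2-|z_2|^2)}$
with $M\geq0$. After rescaling coordinates, $q$ and $M$ are the $\hat M_3$ and
$\hat M_1$ of that paper, and $(a_1,a_2,\chi)$ are its
$(\phi_1^-,\phi_2^-,i\phi_3^-)$ written in the holomorphic frame.

We assume only that $h$ is measurable, finite almost everywhere, and bounded
below by a positive constant. The rescaling
$(h,\vp,\chi)\to(h/c,\sqrt c\,\vp,\sqrt c\,\chi)$ preserves
\eqref{F}--\eqref{norm}, so from now on $h\geq1$.

\subsection{Zero modes and the matter curve}

The $F$-terms are invariant under shifts of $X$ by
\begin{equation}
Qf=(\db f,\vp f),
\end{equation}
with $f$ a section of $\cL$. The operator
$Q^\dagger Q=\db^\dagger\db+|\vp|^2$ has a discrete and strictly positive
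spectrum $m_\lambda^2$, with orthonormal eigenfunctions $f_\lambda$. These form
the unwarped tower of massive vector bosons. The range $\cG$ of $Q$ is
therefore closed in $L^2$, and the orthogonal projector onto it is
\begin{equation}
\Gamma=\sum_\lambda\frac{|Qf_\lambda\rangle\langle Qf_\lambda|}{m_\lambda^2}.
\end{equation}

As we recall in Appendix~\ref{app:hodge}, every square-integrable solution of
\eqref{F} can be written uniquely as
\begin{equation}\label{class}
X_0(s)+Qf,\qquad s\in H^0(\Sigma,\cE).
\end{equation}
Here $X_0(s)=(a_0,\chi_0)$ is the unwarped zero mode with $\chi_0|_\Sigma=s$,
and it is orthogonal to $\cG$. In the local model $s$ is a theta function, or a
constant if $M=0$, and~\cite{MMS}
\begin{equation}\label{localgap}
\chi_0=s(z_1)\,e^{-k|z_2|^2},\qquad
\min_\lambda m_\lambda^2=k=\tfrac12M+\sqrt{\tfrac14M^2+q^2}\;\geq\; q .
\end{equation}

The $D$-term \eqref{D} states that $\langle Qf,X\rangle_h=0$. By a
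\emph{normalizable zero mode} we mean a solution of \eqref{F} with
$\|X\|_h<\infty$ that obeys this condition for all $f$ with $\|Qf\|_h<\infty$.
For smooth $h$ these are smooth solutions of \eqref{F} and \eqref{D}. Now define
\begin{equation}\label{var}
K(s)=\inf_{X'\in X_0(s)+\cG}\|X'\|_h^2\;\in[0,\infty],
\qquad K_0(s)=\|X_0(s)\|^2 .
\end{equation}
Because $h\geq1$, the elements of $\cG$ with finite warped norm form a closed
subspace for $\|\cdot\|_h$. Orthogonal projection shows that the class of $s$
contains a normalizable zero mode $X$ exactly when $K(s)<\infty$. This mode is
unique and linear in $s$, and it attains the infimum. Any other $X'$ of finite
warped norm in the class satisfies
\begin{equation}\label{pyth}
\|X'-X\|_h^2=\|X'\|_h^2-K(s).
\end{equation}
The K\"ahler metric is the Hermitian form obtained from $K$ by polarization.

If $\int_Sh|\chi_0|^2<\infty$ for all $s$, every class is normalizable. Warping
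then neither creates nor removes vector-like pairs, a property that was assumed
in~\cite{MMS}.

\section{\label{sec:series}Mode expansion at arbitrary warping}

\subsection{The expansion}

Instead of $h-1$ we use
\begin{equation}
b=\frac{h-1}{h+1}=-\tanh2\alpha,\qquad 0\leq b<1 .
\end{equation}
On square-integrable sections of $\cE$ we introduce
\begin{equation}
T=1-2\sum_\lambda\frac{|\vp f_\lambda\rangle\langle\vp f_\lambda|}{m_\lambda^2}.
\end{equation}
This is the $\chi\chi$ block of the reflection $1-2\Gamma$. Hence $T$ is
self-adjoint and $\|T\|\leq1$.

Suppose first that $h$ is bounded, and try
\begin{equation}\label{ansatz}
X=X_0-2\Gamma(0,u),\qquad\text{so that}\qquad \chi=\chi_0+(T-1)u .
\end{equation}
The $F$-terms hold automatically. The $D$-term reads
\begin{equation}
0=\Gamma(a,h\chi)=\Gamma\bigl(0,(h-1)\chi-2u\bigr),
\end{equation}
so it is enough to have $2u=(h-1)\chi$. Since $h-1=2b/(1-b)$, this is
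equivalent to
\begin{equation}\label{fixed}
u=b\chi_0+bTu .
\end{equation}
As $X-X_0\in\cG$, the norm of the solution is
\begin{equation}\label{Ku}
K=\langle X_0,X\rangle_h=K_0+\langle\chi_0,(h-1)\chi\rangle
=K_0+2\langle\chi_0,u\rangle .
\end{equation}
Iterating \eqref{fixed} gives the terms $u_n=(bT)^nb\chi_0$ and the truncations
\begin{subequations}\label{series}
\begin{align}
X^{(N)}&=X_0-2\sum_\lambda\frac{Qf_\lambda}{m_\lambda^2}
\sum_{n<N}\langle\vp f_\lambda,u_n\rangle,\\
K^{(N)}&=K_0+2\sum_{n<N}\langle\chi_0,u_n\rangle .
\end{align}
\end{subequations}
These involve only $b$, the unwarped zero mode and one unwarped tower. They are
well defined for every $h$, bounded or not. For $h=1+\epsilon\beta$ we have
$b=\epsilon\beta/2+O(\epsilon^2)$, and $N=1$ reproduces the first-order
correction of~\cite{MMS}.

\subsection{Convergence}

We now let $h$ be arbitrary. Put $A=b^{1/2}Tb^{1/2}$ and $v=b^{1/2}\chi_0$, so
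that $u_n=b^{1/2}A^nv$. The operator $A$ is self-adjoint. Since $b<1$ almost
everywhere, $\|Ag\|\leq\|b^{1/2}g\|<\|g\|$ for $g\neq0$. The spectral measure
$\mu$ of $A$ in the state $v$ is thus carried by the open interval $(-1,1)$,
and
\begin{equation}\label{KN}
K^{(N)}=K_0+2\int\frac{1-\nu^N}{1-\nu}\,\ud\mu(\nu)
\;\longrightarrow\;K_*:=K_0+2\int\frac{\ud\mu(\nu)}{1-\nu}.
\end{equation}
The limit, which may be infinite, follows by monotone convergence on $[0,1)$
and dominated convergence on $(-1,0)$. The even truncations increase, because
$K^{(2N+2)}-K^{(2N)}=2\int\nu^{2N}(1+\nu)\,\ud\mu\geq0$.

It remains to show that $K_*=K$ and that $X^{(N)}\to X$. For $0<t<1$ consider
the bounded warp factors
\begin{equation}
h_t=\frac{1+tb}{1-tb},
\end{equation}
which increase to $h$ as $t\to1$. For them \eqref{fixed} is solved by
$u=b^{1/2}g_t(A)v$, where $g_t(\nu)=t/(1-t\nu)$ increases to $1/(1-\nu)$. Let
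$X_t$ and $K_t$ be the corresponding mode and squared norm. By \eqref{Ku},
$K_t=K_0+2\int g_t\,\ud\mu$ tends to $K_*$. Also $K_t\leq K$ by \eqref{var}.
Hence $K_*\leq K$, which settles the case $K_*=\infty$.

Now let $K_*<\infty$. For any square-integrable $g$,
\begin{equation}\label{key}
\bigl\|2\Gamma(0,b^{1/2}g)\bigr\|^2
=2\langle g,(b-A)g\rangle\leq2\langle g,(1-A)g\rangle .
\end{equation}
It follows that $\|X_t-X_{t'}\|^2\leq2\int(1-\nu)(g_t-g_{t'})^2\,\ud\mu$. The
integrand is at most $1/(1-\nu)$, which is integrable. So $X_t$ converges in
$L^2$ to some $X_*\in X_0+\cG$. Fatou's lemma, applied along a subsequence that
converges almost everywhere, gives $\|X_*\|_h^2\leq\lim K_t=K_*\leq K$.
Therefore $K_*=K$ and $X_*=X$. Applying \eqref{key} to $X_t-X^{(N)}$ and letting
$t\to1$, we find
\begin{equation}
\|X-X^{(N)}\|^2\leq2\int\frac{\nu^{2N}}{1-\nu}\,\ud\mu=K-K^{(2N)} .
\end{equation}

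To summarize, for every warp factor $h\geq1$ and every $s$,
\begin{equation}\label{main1}
\boxed{\;K^{(N)}\to K,\qquad K^{(2N)}\uparrow K,\qquad
\|X-X^{(N)}\|^2\leq K-K^{(2N)}\ \text{ if }K<\infty .\;}
\end{equation}
The series thus produces the warped zero mode whenever one exists, and
otherwise $K^{(N)}\to+\infty$. If $h\leq h_+$, then
$\|A\|\leq b_+=(h_+-1)/(h_++1)$, and \eqref{KN} gives
$K-K^{(2N)}\leq b_+^{2N}(K-K_0)$. Convergence is then geometric, and each
truncation with $N\geq1$ brackets the answer:
\begin{equation}
K^{(2N)}\leq K\leq K_0+\frac{K^{(2N)}-K_0}{1-b_+^{2N}} .
\end{equation}

\subsection{\label{sec:examples}Examples}

Take the local model with $M=0$, and let $h$ depend only on $w=|z_2|^2$. Then
$\chi=s\,\psi(w)$ with $\psi''=q^2h\psi$ and $\psi(0)=1$. An integration by
parts gives $K/K_0=-\psi'(0)/q$.

\paragraph{Constant warp factor}
Here $K/K_0=\sqrt h=\sqrt{(1+b)/(1-b)}$. The series in $h-1$ diverges for
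$h>2$, while the series in $b$ converges for all $h$.

\paragraph{Quadratic warp factor}
For $h=1+\epsilon w$, $\psi$ is an Airy function~\cite{MMS}, and
\begin{equation}\label{airy}
\frac K{K_0}=-\frac{\mathrm{Ai}'(y)}{\sqrt y\,\mathrm{Ai}(y)}
\sim1+\sum_{n\geq1}(-1)^{n-1}c_n\Bigl(\frac\epsilon q\Bigr)^n,
\qquad y=\Bigl(\frac q\epsilon\Bigr)^{2/3}.
\end{equation}
Airy's equation gives $c_1=\frac14$ and
$2c_n=\frac12(3n-4)c_{n-1}+\sum_{j=1}^{n-1}c_jc_{n-j}$ for $n\geq2$. The $c_n$
grow factorially, so the weak-warping series has zero radius of convergence.
In contrast, $\int h|\chi_0|^2<\infty$, so \eqref{series} converges for every
$\epsilon>0$.

\section{\label{sec:narrow}Narrow intersections}

When the wavefunction is narrow compared with the scale on which $\alpha$
varies, the answer can be given in closed form. We work in the local model, and
let $h\geq1$ be smooth and bounded with bounded derivatives. We send
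$q\to\infty$ at fixed $h$ and $M$. Physically this is the large-volume limit at
a fixed small angle. The size of $h-1$ is unrestricted.

Define the functions on $\Sigma$
\begin{equation}
\kappa=q\,e^{-2\alpha}\big|_\Sigma,\qquad \gamma=-4\,\partial_2\alpha\big|_\Sigma ,
\end{equation}
and, with $w=|z_2|^2$, consider $X_*=(\db\chi_*/\vp,\chi_*)$ where
\begin{equation}\label{trial}
\chi_*=s(z_1)\,e^{-\kappa w}(1+\eta),\qquad
\eta=-\tfrac13\bigl[\gamma z_2(1+\kappa w)+\bar\gamma\bar z_2\,\kappa w\bigr].
\end{equation}
The Gaussian has the local warped width, and $\eta$ shifts it toward smaller
$h$. The ratio $f=(\chi_*-\chi_0)/\vp$ is smooth, and it is rapidly decreasing
for $q>M$. So $X_*=X_0+Qf$ lies in the class of $s$.

The error is controlled by the failure of the $D$-term,
$\cR=\db^\dagger a_*+h\vp^\dagger\chi_*$. Write $X_*-X=Qf'$. Then
$\|Qf'\|_h^2=\langle f',\cR\rangle$, while \eqref{localgap} gives
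$\|Qf'\|_h^2\geq q\|f'\|^2$. Together with \eqref{pyth}, this yields
\begin{equation}\label{res}
\|X_*\|_h^2-K=\|X_*-X\|_h^2\leq\|\cR\|^2/q .
\end{equation}
In Appendix~\ref{app:narrow} we show that $\|\cR\|^2=O(q^{-2})$, and we evaluate
$\|X_*\|_h^2$. The outcome is that \eqref{trial} is the warped zero mode up to
a relative error $O(1/q)$ in norm, and that
\begin{equation}\label{main2}
\boxed{\;K(s)=\frac{\pi}{q^2}\int_\Sigma|s|^2\Bigl(q\,e^{-2\alpha}+\frac M2
+|\partial_1\alpha|^2-\partial_2\db_2\alpha\Bigr)+O(q^{-3}).\;}
\end{equation}

At first order in $\epsilon$, the metric found in~\cite{MMS} is proportional to
the average of the warped and unwarped volumes of $\Sigma$. We now see that
this average is the linearization of $\int_\Sigma e^{-2\alpha}$, and that the
exact weight at leading order in $1/q$ is the \emph{geometric} mean of $1$ and
$h$. As a check, inserting $h=1+\epsilon w$ in \eqref{main2} gives the
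coefficient $c_1=\frac14$ of \eqref{airy}.

\section{\label{sec:throat}Intersections in a warped throat}

\subsection{Exact wavefunctions in $AdS_5\times S^5$}

Let $S=\mathbb C^2$ be flat, without flux, and put D3-branes at the origin:
\begin{equation}
\vp=qz_2,\qquad h=\frac{L^4}{r^4},\qquad r^2=w_1+w_2,\qquad w_m=|z_m|^2 .
\end{equation}
The only parameter is $\xi=qL^2$. As in~\cite{MMcS}, $\xi^2$ is proportional to
the 't~Hooft coupling times the square of the angle. With $a=\db\chi/\vp$, the
$D$-term for $\chi=z_1^n\,g(w_1,w_2)$ becomes
\begin{equation}\label{pde}
w_1\,\partial_{w_1}^2g+(n+1)\,\partial_{w_1}g+w_2\,\partial_{w_2}^2g
=\frac{\xi^2w_2}{r^4}\,g .
\end{equation}
Let $g$ depend only on $y=w_1/r^2$, and write $x=1-y=w_2/r^2$. We have
$\partial_{w_1}y=x/r^2$, $\partial_{w_2}y=-y/r^2$,
$\partial_{w_1}^2y=-2x/r^4$ and $\partial_{w_2}^2y=2y/r^4$. Both sides of
\eqref{pde} then carry a factor $x/r^2$, and what remains is
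\begin{equation}
y\,g''+(n+1)\,g'=\xi^2g .
\end{equation}
Taking the solution that is regular at $y=0$, we obtain for each $n\geq0$ an
exact solution with $\chi|_\Sigma=z_1^n$:
\begin{equation}\label{bessel}
\chi_n=z_1^n\,\Bigl(\frac r{|z_1|}\Bigr)^{n}\,
\frac{I_n\bigl(2\xi|z_1|/r\bigr)}{I_n(2\xi)} .
\end{equation}
Both $\chi_n$ and $a_n=\db\chi_n/\vp$ are smooth for $r>0$. The scalar variable
of~\cite{MMcS} is $\chi/z_2$, up to conjugation. In that variable these modes
have a pole on $\Sigma$, so they are not regular solutions of the angular
equation studied there.

The mode $n=0$ will matter most. We write it as
\begin{equation}
\psi(x)=\frac{I_0(2\xi\sqrt{1-x})}{I_0(2\xi)},\qquad
\bigl((1-x)\psi'\bigr)'=\xi^2\psi,\qquad
G(\xi):=-\psi'(0)=\frac{\xi I_1(2\xi)}{I_0(2\xi)} .
\end{equation}
Any $C^1$ function $g$ on $[0,1]$ satisfies
\begin{equation}\label{oned}
\int_0^1\bigl[(1-x)|g'|^2+\xi^2|g|^2\bigr]\ud x\;\geq\;G(\xi)\,|g(0)|^2,
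\end{equation}
with equality for $g=\psi$. To see this, write $g=g(0)\psi+\tilde g$ and
integrate by parts. The cross term vanishes because $\tilde g(0)=0$, and the
term quadratic in $\psi$ gives $-\psi'(0)|g(0)|^2$.

\subsection{Throats in a compact model}

We return to a general compact $S$ with arbitrary smooth flux. Fix points
$p_1,\dots,p_m\in\Sigma$ and a neighborhood $U$ of $\Sigma$. Around $p_i$ choose
holomorphic coordinates that are orthonormal at $p_i$ and have
$\Sigma=\{z_2=0\}$. Then $|\vp|=q_i|z_2|(1+O(r))$ for some $q_i>0$. Fix $r_0$
so that the balls $r<3r_0$ are disjoint and lie in $U$.

We say that $h$ has throats of radii $L_i$, cut off at $d_i<r_0$, if for fixed
constants $C$ and $0<\sigma\leq1$
\begin{equation}\label{hyp}
\begin{aligned}
\bigl|r^4h/L_i^4-1\bigr|&\leq C\bigl[r^\sigma+(d_i/r)^\sigma\bigr]
&&\text{for } d_i\leq r\leq r_0,\\
h&\leq Cd_i^{-4}&&\text{for } r\leq d_i,\\
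h&\leq C&&\text{in the rest of }U .
\end{aligned}
\end{equation}
Nothing further is required of $h$ outside $U$. An example is a D3 stack at a
distance $d$ above $p$, for which $h$ is $L^4/(r^2+d^2)^2$ up to less singular
terms. The redshift at the bottom of the throat is of order $d/L$.

The main step is a lower bound that holds on each sphere around $p=p_i$
separately. Let $\chi$ be a smooth function with $\chi(z_1,0)=s(z_1)$
holomorphic, and define the flat energy density
\begin{equation}
e[\chi]=\frac{|\db\chi|^2}{q^2w_2}+\frac{L^4}{r^4}|\chi|^2 .
\end{equation}
Average $\chi$ over the phases of $z_1$ and $z_2$, and call the result
$g(r,x)$. The phase rotations commute with $\db$ and preserve both weights in
$e$. By convexity, averaging cannot increase the integral of $e$ over a sphere
of fixed $r$. Since $s$ is holomorphic, the mean value property gives
\begin{equation}
g(r,0)=s(p)\qquad\text{for every } r .
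\end{equation}
Moreover
\begin{equation}
|\db g|^2=w_1|\partial_{w_1}g|^2+w_2|\partial_{w_2}g|^2
=\tfrac14|\partial_rg|^2+\frac{x(1-x)}{r^2}|\partial_xg|^2,
\end{equation}
and the measure, after integration over the phases, is
$2\pi^2r^3\,\ud r\,\ud x$. We drop the radial derivative and use \eqref{oned}.
This gives
\begin{equation}\label{sphere}
\int_{S^3_r}e[\chi]\;\geq\;\frac{2\pi^2}{q^2r}
\int_0^1\bigl[(1-x)|\partial_xg|^2+\xi^2|g|^2\bigr]\ud x
\;\geq\;\frac{2\pi^2}{q^2}\,G(\xi)\,\frac{|s(p)|^2}{r},
\end{equation}
with equality for $\chi=s(p)\psi(x)$.

The integral of \eqref{sphere} from $d$ to $r_0$ is a logarithm. In
Appendix~\ref{app:throat} we show that curvature, flux and the two ends of the
throat change it only by a bounded amount. We also glue $\psi$ into a global
wavefunction that attains the bound to the same accuracy. The result is that,
under \eqref{hyp} and with $\xi_i=q_iL_i^2$,
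\begin{equation}\label{main3}
\boxed{\;\Bigl|K(s)-\sum_i\frac{2\pi^2}{q_i^2}\,
\frac{\xi_iI_1(2\xi_i)}{I_0(2\xi_i)}\,|s(p_i)|^2\log\frac{r_0}{d_i}\Bigr|
\leq C'K_0(s).\;}
\end{equation}
The constant $C'$ is independent of $s$ and of the $d_i$. The glued
wavefunction differs from the true zero mode by a bounded amount in the warped
norm. If $s(p_i)\neq0$, the normalized zero mode therefore approaches the
Bessel profile as $d_i\to0$.

The same argument covers infinite throats, $d_i=0$. A mode is then normalizable
if and only if $s(p_i)=0$ for all $i$. By \eqref{main1}, these are exactly the
sections for which the series \eqref{series} converges.

Equations \eqref{main2} and \eqref{main3} were derived independently, and they
provide a check on each other. For $h=L^4/r^4$ and $M=0$, the bracket in
\eqref{main2} equals $(\xi+\frac14-\frac12)/|z_1|^2$. Its formal integral over
the throat agrees with the expansion $G(\xi)=\xi-\frac14+O(1/\xi)$.

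\section{\label{sec:eft}Warped effective field theory}

\subsection{Matter metrics}

Let $S$ be compact and choose a basis $s_j$ that is orthonormal for $K_0$.
Taking $X'=X_0$ in \eqref{var}, we see that for any warp factor the eigenvalues
of $K_{j\bar k}$ lie in the interval
\begin{equation}\label{range}
\Bigl[\,1,\;1+B\int_S(h-1)\Bigr],\qquad
B=\max_S\sum_j|\chi_0(s_j)|^2 .
\end{equation}
The warped volume $\int_Sh$ also sets the inverse square of the D7 gauge
coupling~\cite{MMS1,Baumann}. At fixed unwarped geometry and flux, an
exponential hierarchy among the kinetic terms would thus require an
exponentially weak gauge coupling.

For throats, \eqref{main3} gives the precise answer. Up to a bounded term, the
$i$th throat has warped volume $V_i=2\pi^2L_i^4\log(r_0/d_i)$. Polarization
yields
\begin{equation}\label{metric}
K_{j\bar k}=\sum_iZ(\xi_i)\,V_i\;s_j(p_i)\,\overline{s_k(p_i)}+O(1),\qquad
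Z(\xi)=\frac{I_1(2\xi)}{\xi I_0(2\xi)} .
\end{equation}
By \eqref{oned}, $Z=G/\xi^2$ is decreasing. It falls from
$1-\xi^2/2+\dots$ at small $\xi$ to $1/\xi$ at large $\xi$. First-order
perturbation theory in $h-1$ corresponds to $Z=1$, and so it overestimates the
effect by a factor of about $\xi$ at large $\xi$. The suppression arises
because the wavefunction retreats toward $\Sigma$ inside the throat.

For a single throat, the families with $s(p)=0$ keep bounded kinetic terms. If
some section is non-zero at $p$, exactly one eigenvalue grows, and it equals
$Z(\xi)V\sum_j|s_j(p)|^2+O(1)$. For several throats of equal depth, the number
of growing eigenvalues is the rank of the matrix $s_j(p_i)$. Throats that stay
a fixed distance from $\Sigma$ leave $K$ bounded. This does not conflict with
the hierarchies of~\cite{ABV}, which rely on instantons localized in the
throat, whereas our gauge bundle is held fixed.

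\subsection{Yukawa couplings}

Suppose that three matter curves meet at $p$, with the rank-one holomorphic
coupling $y\,s^{(1)}(p)s^{(2)}(p)s^{(3)}(p)$ of~\cite{CCHV}. D3-branes at such
a point were considered in~\cite{HV}. Assume that each curve carries a section
that is non-zero at $p$, and that a throat sits at $p$. Write $\ell=\log(r_0/d)$.
The lower bound \eqref{lower} and the upper bound in \eqref{main3} give, on
each curve,
\begin{equation}
\max_s\frac{|s(p)|^2}{K(s)}=\frac{1+O(1/\ell)}{2\pi^2L^4Z(\xi)\,\ell}.
\end{equation}
Apart from the family-independent factors of the 4d Einstein frame, the
non-zero physical Yukawa coupling is then
\begin{equation}
|y|\,\bigl(2\pi^2L^4\ell\bigr)^{-3/2}
\bigl[Z(\xi^{(1)})Z(\xi^{(2)})Z(\xi^{(3)})\bigr]^{-1/2}\bigl(1+O(1/\ell)\bigr).
\end{equation}
At leading order the fluxes and the global shape of the curves have dropped out
of the normalization.

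\section{\label{sec:concl}Conclusions and outlook}

The weak-warping expansion of~\cite{MMS} can be replaced by one that uses the
same unwarped spectrum and converges for every normalizable mode, on any smooth
matter curve. In two strongly warped regimes we have also found closed
formulas. For a narrow intersection the K\"ahler metric is weighted by
$e^{-2\alpha}$, with a computable gradient correction. A throat on the matter
curve singles out one family and enhances its kinetic term logarithmically,
with a coefficient known for all $\xi$.

Some questions remain open. We have not computed the bounded remainder in
\eqref{main3}, which depends on the bulk and on the tip. Our throats sit at
smooth points of $S$ and $\Sigma$, so the conifold needs a separate treatment,
although a bound like \eqref{sphere} may extend to it. The correction in
\eqref{main2} has been derived only in the flat model. Finally, three-form
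fluxes, a varying axio-dilaton and non-diagonal Higgs vevs lie outside our
analysis.

\appendix

\section{\label{app:hodge}Solutions of the $F$-terms}

For compact $S$, the map $Q$ and the $F$-term map
$(a,\chi)\mapsto(\db a,\db\chi-\vp a)$ are the first two arrows of an elliptic
complex, the Dolbeault resolution of $\vp:\cL\to\cE$. By Hodge theory, the $L^2$
solutions of \eqref{F} are the orthogonal sum of $\cG$ and the smooth unwarped
zero modes. The latter represent smooth solutions modulo $Qf$ with $f$ smooth.
We identify this quotient with $H^0(\Sigma,\cE)$.

For a smooth solution, $s=\chi|_\Sigma$ is holomorphic because $\db\chi=\vp a$,
and it is unchanged by adding $Qf$. Suppose $s=0$. Locally $a=\db g$, and
$\chi-\vp g$ is then holomorphic and vanishes on $\Sigma$. So $f=\chi/\vp$ is
smooth, and $(a,\chi)=Qf$.

Conversely, given $s$, choose holomorphic extensions $s_\beta$ on the sets of a
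finite open cover, with $s_\beta=0$ on sets that miss $\Sigma$. Glue them with a
partition of unity:
\begin{equation}\label{ext}
\tilde s=\sum_\beta\theta_\beta s_\beta .
\end{equation}
Each difference $s_\beta-s_{\beta'}$ is divisible by $\vp$. Hence
$\db\tilde s/\vp$ is smooth, and $(\db\tilde s/\vp,\tilde s)$ solves \eqref{F}
with restriction $s$. We can choose $\tilde s$ to be linear in $s$, supported in
$U$, and holomorphic in the balls $r<2r_0$.

In the local model, \eqref{class} follows instead from the explicit unwarped
spectrum of~\cite{MMS}. The first $F$-term and the second together say that $X$
is closed, and a closed $X$ orthogonal to $\cG$ is an unwarped zero mode.

\section{\label{app:narrow}Gaussian integrals for narrow intersections}

Write $z=z_2$, $\partial=\partial_2$, $\db=\db_2$ and $h_0=h|_\Sigma$, so that
$\kappa^2=q^2h_0$. In estimates, $O(q^{-p})$ for a field means a bound by
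$q^{-p}e^{-\kappa w}$ times a fixed polynomial in $\sqrt q\,|z|$. Constants may
depend on $s$ and its covariant derivative.

Define $\cD\chi=-\partial(\db\chi/w)+\kappa^2\chi$ for $z\neq0$. For a function
$P(w)$,
\begin{equation}
\cD(zP)=-z\Bigl(P''+\frac{P'}w-\kappa^2P\Bigr),\qquad
\cD(\bar zP)=-\bar z\Bigl(P''+\frac{P'}w-\frac P{w^2}-\kappa^2P\Bigr).
\end{equation}
The first bracket equals $-3\kappa^2e^{-\kappa w}$ for
$P=(1+\kappa w)e^{-\kappa w}$, and so does the second for
$P=\kappa we^{-\kappa w}$. With $\Lambda=\gamma z+\bar\gamma\bar z$, it follows
that
\begin{equation}\label{Deta}
\cD e^{-\kappa w}=0,\qquad
\cD(\eta e^{-\kappa w})=-\kappa^2\Lambda e^{-\kappa w}.
\end{equation}
The warp factor has the expansion
\begin{equation}\label{taylor}
h/h_0=1+\Lambda+\bigl(|\gamma|^2-4\,\partial\db\alpha\bigr)w
+(\text{terms in }z^2,\bar z^2)+O(|z|^3).
\end{equation}

\paragraph{The residual}
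Using \eqref{Deta},
\begin{equation}
\cR=\frac{\kappa^2\bar z}{q}\,s\,e^{-\kappa w}
\Bigl[\Bigl(\frac h{h_0}-1\Bigr)(1+\eta)-\Lambda\Bigr]
-M\bar z\,a_{*2}-(\partial_1-M\bar z_1)a_{*1}.
\end{equation}
The square bracket is of second order in $z$, so the first term is
$O(q^{-1/2})$. Next, $a_{*2}=O(1)$ and
\begin{equation}\label{a1}
a_{*1}=-\frac{\db_1\kappa}{q}\,\bar z\,s\,e^{-\kappa w}+O(q^{-1}),
\end{equation}
and taking a covariant derivative along $\Sigma$ does not change these orders.
Thus $\cR=O(q^{-1/2})$. The transverse integral supplies a factor $1/q$, and
$\|\cR\|^2=O(q^{-2})$.

\paragraph{The norm}
In the variable $\zeta=\sqrt q\,z$, the integrand of $\|X_*\|_h^2$ has an
expansion in $q^{-1/2}$. The $n$th coefficient has parity $(-1)^n$ in $\zeta$,
so the orders $n=1,3$ integrate to zero. Taylor's theorem bounds the remainder
after $n=3$ by $O(q^{-3})$ once integrated. We are left with $n=0$ and $n=2$.
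Per unit $|s|^2$, and with $\ud^2z=\pi\,\ud w$ after the angular integral, the
contributions are the following.
\begin{itemize}
\item The leading Gaussian gives
$\pi\int2h_0e^{-2\kappa w}\ud w=\pi\kappa/q^2$.
\item The flux weight $e^{Mw}$ gives
$\pi\int2h_0Mwe^{-2\kappa w}\ud w=\pi M/2q^2$.
\item The quadratic term of \eqref{taylor} gives
$\pi(|\gamma|^2-4\,\partial\db\alpha)/4q^2$.
\item By \eqref{Deta} and an integration by parts, the term quadratic in $\eta$
is $-h_0\,\mathrm{Re}\int\Lambda\eta\,e^{-2\kappa w}\ud^2z$. The cross term of
$\eta$ with $\Lambda$ is $-2$ times this. Their sum is
\[
h_0\,\mathrm{Re}\int\Lambda\eta\,e^{-2\kappa w}\ud^2z
=-\frac{\pi h_0|\gamma|^2}3\int_0^\infty w(1+2\kappa w)e^{-2\kappa w}\ud w
=-\frac{\pi|\gamma|^2}{4q^2}.
\]
\item The component \eqref{a1} gives
$\pi|\db_1\kappa|^2/4q^2\kappa^2=\pi|\partial_1\alpha|^2/q^2$.
\end{itemize}
The terms in $|\gamma|^2$ cancel. The sum, together with \eqref{res}, gives
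\eqref{main2}.

\section{\label{app:throat}Gluing the throat to the bulk}

We drop the label $i$, since the balls are disjoint and their contributions
add. Constants $C_1,C_2,\dots$ are independent of $s$ and $d$. Use the
holomorphic frame $\vp/(qz_2)$ for $\cN$, and a holomorphic frame of unit norm at
$p$ for $\cL$. The metrics on $S$ and on the bundles are then flat up to factors
$1+O(r)$. By \eqref{hyp}, a smooth solution $(a,\chi)$ of \eqref{F} satisfies on
the shell $d\leq r\leq r_0$
\begin{equation}\label{compare}
(1-\delta)_+\,e[\chi]\,\ud^4z\;\leq\;\bigl(|a|^2+h|\chi|^2\bigr)\,\ud\mathrm{vol}
\;\leq\;(1+\delta)\,e[\chi]\,\ud^4z ,
\end{equation}
where $\ud^4z$ is Lebesgue measure and
\begin{equation}
\delta(r)=C_1\bigl[r^\sigma+(d/r)^\sigma\bigr],\qquad
\int_d^{r_0}\delta\,\frac{\ud r}r\leq C_2 .
\end{equation}

\paragraph{Lower bound}
For $X'=X_0+Qf$ with $f$ smooth, \eqref{sphere} and \eqref{compare} give
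\begin{equation}\label{lower}
\int_{d\leq r\leq r_0}\bigl(|a|^2+h|\chi|^2\bigr)\geq
\frac{2\pi^2}{q^2}G(\xi)\,|s(p)|^2\Bigl(\log\frac{r_0}d-C_2\Bigr).
\end{equation}
Smooth sections are dense in the domain of $Q$, and $h$ is bounded on the
shell. The inequality therefore holds for all $X'\in X_0+\cG$, and it bounds
$K(s)$ from below. Finally $|s(p)|^2\leq C_3K_0(s)$, because $H^0(\Sigma,\cE)$
is finite-dimensional.

\paragraph{Upper bound}
Take $\tilde s$ from \eqref{ext}. Let $\rho(r)$ be a smooth cutoff with values
in $[0,1]$ that equals $1$ on $[d,r_0]$, vanishes outside $[d/2,2r_0]$, and has
$|\rho'|\leq C_4/r$. Set
\begin{equation}
\chi_*=\tilde s\,\bigl[1-\rho\,(1-\psi(x))\bigr],\qquad a_*=\db\chi_*/\vp .
\end{equation}
Now $1-\psi$ is $x=z_2\bar z_2/r^2$ times a smooth function of $x$. So
$(\chi_*-\tilde s)/\vp$ is smooth, and $X_*=(a_*,\chi_*)$ lies in the class of
$s$. It is supported in $U$.

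In the ball $r<2r_0$, the section $\tilde s$ is holomorphic,
$|1-\psi|\leq C_5|z_2|/r$ and $|\db x|\leq|z_2|/r^2$. Hence
$|a_*|\leq C_6|\tilde s|/r^2$, and $a_*=0$ for $r<d/2$. In the region $r\leq d$
the density is thus at most a constant times $d^{-4}K_0(s)$, and the volume is
of order $d^4$. Outside $r=r_0$, the fields are independent of $d$ and $h$ is
bounded on $U$. Both regions contribute $O(K_0(s))$.

On the shell, $\chi_*=\tilde s\psi$, and so
\begin{equation}
e[\chi_*]=|\tilde s|^2e[\psi]=\bigl(|s(p)|^2+O(r)K_0(s)\bigr)\,e[\psi].
\end{equation}
The equality case of \eqref{sphere} and the upper bound in \eqref{compare} then
give
\begin{equation}
\|X_*\|_h^2\leq\frac{2\pi^2}{q^2}G(\xi)\,|s(p)|^2\log\frac{r_0}d+C_7K_0(s).
\end{equation}
With \eqref{lower}, this proves \eqref{main3}. By \eqref{pyth} it also shows
that $\|X_*-X\|_h^2\leq C_8K_0(s)$.

\paragraph{Infinite throats}
If $d=0$, then \eqref{lower} holds on every shell $d'\leq r\leq r_0$ with the
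same $C_2$. So $K(s)=\infty$ when $s(p)\neq0$. If $s$ vanishes at every $p_i$,
then $\tilde s=O(r)$ near each of them. The pair $(\db\tilde s/\vp,\tilde s)$
then has finite warped norm, and $K(s)<\infty$.

\end{document}
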